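# Non-uniqueness of conformal-harmonic maps, and the Paneitz operator in positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Madani proved an Eells–Sampson theorem for conformal-harmonic maps from four-manifolds with positive Yamabe constant $\mu$ whose total $Q$-curvature satisfies $\kappa+\mu^2/6>0$. They left uniqueness open. We show that, under their hypotheses, Hartman's uniqueness theorem holds if and only if the target is flat. We then show that their existence theorem, and the positivity of the Paneitz operator, both fail under the sole assumption $\mu>0$. The constant $Q$-curvature problem, from which the hypothesis on $\kappa$ originates, behaves differently. We solve it in every conformal class with $\mu\ge0$, with no spectral assumption, and we construct classes with $\mu<0$ in which it has no solution.

## 1. Introduction

The manifolds $M$ and $N$ are closed and connected, $\dim M=4$, and $\Delta=\operatorname{div}\nabla$. Let $S$ be the scalar curvature of $(M,g)$ and put $A=\frac23Sg-2\operatorname{Ric}$. Bérard's energy [Be] of a map $u:M\to N$ is
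$$\mathcal E(u)=\int_M|\tau(u)|^2+A(du,du),\qquad \tau(u)=\operatorname{tr}\nabla du .$$
It depends only on the conformal class $[g]$. Its smooth critical points are the *conformal-harmonic*, or *C-harmonic*, maps.

For real functions, $\mathcal E(f)=\int fPf$, where $P$ is the Paneitz operator. This operator and the $Q$-curvature are given by
$$Pf=\Delta^2f-\operatorname{div}(A\nabla f),\qquad Q=\tfrac1{12}\left(-\Delta S+S^2-3|\operatorname{Ric}|^2\right),$$
and they satisfy
$$P_gw+2Q_g=2Q_{e^{2w}g}\,e^{4w}.\tag{1}$$
Let $\mu$ be the Yamabe constant, normalized by $\mu(S^4)^2=384\pi^2$, and let $\kappa=\int Q$. Consider the condition
$$\mu>0,\qquad \kappa+\tfrac16\mu^2>0.\tag{H}$$

### Previous results

**Theorem (Biquard–Madani [BM]).** *Assume (H), and let $N$ have nonpositive sectional curvature. Then $\mathcal E(u)\ge c\|du\|_2^2$ for some $c>0$. The gradient flow of $\mathcal E$ from any smooth map $u$ exists for all time and subconverges smoothly. In particular, $u$ is homotopic to a C-harmonic map $v$ with $\mathcal E(v)\le\mathcal E(u)$.*

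*Uniqueness.* Hartman [Ha] proved that homotopic harmonic maps into a nonpositively curved manifold have the same energy and differ by translation along a parallel vector field. Biquard and Madani point out that they prove no analogue. The analogue is known for Einstein metrics with $S\ge0$, where C-harmonic maps into such targets are harmonic (Bérard; see [BNO]). Lin and Zhu [LZ] proved uniqueness at small energy for a Dirichlet problem with spherical target.

*Positivity of $P$.* Eastwood and Singer [ES] gave pointwise curvature conditions under which $P\ge0$ and $\ker P=\mathbb R$. Gursky [Gu] proved this conclusion when $\mu\ge0$ and $\kappa\ge0$, and Gursky and Viaclovsky [GV] proved it under (H). The standard examples where it fails are products of surfaces with $\mu\le0$.

*Constant $Q$-curvature.* Chang and Yang [CY] found a conformal metric of constant $Q$-curvature when $P\ge0$, $\ker P=\mathbb R$ and $\kappa<8\pi^2$. Together with [Gu, GV], this covers (H). Djadli and Malchiodi [DM] need only $\ker P=\mathbb R$ and $\kappa\notin\{8\pi^2,16\pi^2,\dots\}$. For recent work on these resonant values of $\kappa$, see [AN].

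### New results

**Theorem A (Hartman's theorem holds only for flat targets).**

1. *There is a locally conformally flat class on $M=\#_5(S^1\times S^3)$ that satisfies (H) and has the following property. For every nonpositively curved $N$ that is not flat, infinitely many homotopy classes of maps $M\to N$ contain two C-harmonic maps of different energies, one of them unstable.*
2. *If $M$ is any four-manifold satisfying (H) and $N$ is flat, then homotopic C-harmonic maps have the same energy and differ by translation along a parallel vector field.*

**Theorem B (positive scalar curvature does not suffice).**

1. *Let $M$ admit a metric of positive scalar curvature; for instance, $M=S^4$. For every $k\ge1$, it has such a metric for which $P$ has at least $k$ negative eigenvalues and $\mathcal E$ is unbounded below on every homotopy class of maps to every $N$ of positive dimension. It also has such a metric with $\ker P\neq\mathbb R$.*
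2. *There is a metric of positive scalar curvature on $S^1\times S^3$ for which every C-harmonic map into a flat manifold is null-homotopic.*

**Theorem C (constant $Q$-curvature).**

1. *Every conformal class with $\mu\ge0$ on a closed four-manifold contains a metric of constant $Q$-curvature.*
2. *There is a Riemannian product of two closed surfaces that is not conformal to any metric of constant $Q$-curvature.*

To my knowledge, all three theorems are new. By Theorem B(1), every four-manifold that admits positive scalar curvature carries classes covered by Theorem C(1) but not by [CY, GV, DM].

Two limitations should be noted. The homotopy classes in Theorem A(1) have cyclic image on fundamental groups. Theorem B excludes all critical points only for flat targets; for curved targets it excludes minimizers.

The mechanism behind Theorem A is the failure of the maximum principle for $P$. A solution of $Pf=0$ can have a local maximum whose highest pass is a saddle point with $\Delta f>0$. Compose a large multiple of $f$ with a geodesic. The region around the maximum can then be moved onto a neighbouring asymptotic geodesic, and this lowers the energy. The variation was suggested by the tunnelling modes of Witten's Laplacian.

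## 2. An instability criterion

Call a closed $1$-form a *Paneitz form* if its local primitives satisfy $Pf=0$. If $\gamma$ is a unit-speed geodesic, the Euler–Lagrange operator of $\mathcal E$ at $\gamma\circ f$ is $(Pf)\gamma'$. Suppose that $\gamma$ has period $\ell$ and that the differential of $f:M\to\mathbb R/\mathbb Z$ is a Paneitz form. Then the maps
$$u_m=\gamma(m\ell f),\qquad m=1,2,\dots,\tag{2}$$
are C-harmonic.

**Definition.** Let $D\subset\mathbb R^4$ be a bounded smooth domain, let $p\in\partial D$, and let $f$ be smooth near $\overline D$. The pair $(D,p)$ is a *pocket* of $f$ if, for some $c>0$,
$$df(p)=0,\qquad\Delta f(p)>0,\qquad f(x)\le f(p)-c|x-p|^2\quad\text{on }\partial D .$$

The Hessian at $p$ is negative definite on $T_p\partial D$ and has positive trace, so it is nondegenerate.

Having a pocket is a $C^2$-open condition. Indeed, a function $\tilde f$ close to $f$ has a critical point $\tilde p$ close to $p$. The function
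$$\tilde f(x+\tilde p-p)-\tilde f(\tilde p)-f(x)+f(p)$$
is $C^2$-small and has zero $1$-jet at $p$. Hence $(D+\tilde p-p,\tilde p)$ is a pocket of $\tilde f$.

Now let $N$ be nonpositively curved and let $\gamma:\mathbb R\to N$ have period $\ell$. Trivialize its normal bundle by parallel transport. The Jacobi equation becomes $J''=K(r)J$, where $K(r)\ge0$ is symmetric and $K(r+\ell)=O^{-1}K(r)O$ for an orthogonal map $O$. Call $\gamma$ *curved* if $K\not\equiv0$.

**Proposition 1.** *Let $\gamma$ be curved. Suppose that, in a conformally flat chart of $M$, a real lift of $f$ has a pocket $(D,p)$ with $f(p)=0$. Then the map $u_m$ in (2) is unstable for all large $m$.*

The proof uses three lemmas. Let $V\ne0$ be the orthogonal complement of $\bigcap_r\ker K(r)$. It is invariant under $O$ and under every $K(r)$.

**Lemma 2.** *There is a smooth map $Y:\mathbb R\to GL(V)$ with $Y''=KY$ and $Y(0)=I$ such that $U=Y'Y^{-1}$ is symmetric, nonnegative and bounded. Moreover, $|Y(r)e|$ is nondecreasing for every $e\in V$, and for some $c,C>0$,*
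$$|Y(r)|+|Y'(r)|\le Ce^{cr}\qquad(r\le0).\tag{3}$$

*Proof.* Solve $Y_T''=KY_T$ with $Y_T(-T)=I$ and $Y_T'(-T)=0$. Since
$$\langle Y_T'e,Y_Te\rangle'=|Y_T'e|^2+\langle KY_Te,Y_Te\rangle\ge0,$$
the matrix $Y_T$ is invertible on $[-T,\infty)$. The matrix $U_T=Y_T'Y_T^{-1}$ is a symmetric nonnegative solution of $U'+U^2=K$. Riccati comparison gives $U_T\le\sup|K|^{1/2}$. Let $U$ be a subsequential limit as $T\to\infty$, and solve $Y'=UY$, $Y(0)=I$. Then $Y''=KY$, and $|Ye|$ is nondecreasing.

Choose a multiple $L$ of $\ell$ with $V\cap\bigcap_{0\le r\le L}\ker K(r)=0$. We claim that there is $\theta>1$ such that
$$|Y((j+1)L)e|\ge\theta|Y(jL)e|\qquad(j\in\mathbb Z,\ e\in V).$$
Suppose not. Translate the offending Jacobi fields to $[0,L]$ using powers of $O$, normalize them, and use the bound on $U$ to take a limit. This gives a $V$-valued Jacobi field $J$ on $[0,L]$ with $|J|\equiv1$. Then
$$0=\tfrac12(|J|^2)''=|J'|^2+\langle KJ,J\rangle .$$
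So $J$ is constant and lies in $\ker K(r)$ for all $r\in[0,L]$, a contradiction. The claim implies (3). ∎

**Lemma 3.** *Suppose that $g$ is Euclidean on an open set $\mathcal O\subset M$ and that $u=\gamma\circ r$ there, for a smooth real function $r$. For every $s\in C_c^\infty(\mathcal O,V)$ there is a variation $u^\varepsilon$ of $u$ with $\mathcal E(u^\varepsilon)=\mathcal E(u)+\varepsilon^2I_r(s)+O(\varepsilon^3)$, where*
$$I_r(s)=\int\big|Y\Delta s+2Y'\langle dr,ds\rangle\big|^2-2\Delta r\sum_i\langle UY\partial_is,Y\partial_is\rangle .$$
*Here $Y,Y',U$ are evaluated at $r(x)$.*

*Proof.* Take a small hypersurface through $\gamma(0)$ whose unit normal $\nu$ satisfies $\nu=\gamma'(0)$ and $\nabla\nu=U(0)\oplus0$ at that point. Its normal geodesics give a smooth map $F(r,z)$, defined for $r\in\mathbb R$ and small $z\in V$, with
$$F(r,0)=\gamma(r),\quad F_z(r,0)=Y(r),\quad |F_r|=1,\quad\nabla_rF_r=0,\quad F_z\perp F_r .$$
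In particular, $\nabla_rF_z\perp F_r$. Put $u^\varepsilon=F(r,\varepsilon s)$ on $\mathcal O$ and $u^\varepsilon=u$ elsewhere. Then
$$\tau(u^\varepsilon)=\Delta r\,F_r+\varepsilon\big(F_z\Delta s+2(\nabla_rF_z)\langle dr,ds\rangle\big)+\varepsilon^2\sum_i\nabla dF(\partial_is,\partial_is).$$
The middle term is orthogonal to $F_r$. Differentiating $F_z\perp F_r$ in $z$ shows that the $F_r$-component of the last term is
$$-\varepsilon^2\sum_i\langle(\nabla_rF_z)\partial_is,F_z\partial_is\rangle .$$
Expand $|\tau(u^\varepsilon)|^2$, and note that $A=0$ on $\mathcal O$. ∎

Fix a nonzero $e\in V$ and a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

**Lemma 4.** *Let $q$ be a quadratic form on $\mathbb R^4$ with $\Delta q>0$ that is negative definite on $\{x_1=0\}$. There is $\sigma\in C_c^\infty(\mathbb R^4,V)$ with $I_q(\chi(x_1)e+\sigma)<0$.*

*Proof.* Evaluate $Y,U,K$ at $q(x)$, and put $\mathcal Ds=Y\Delta s+2Y'\langle dq,ds\rangle$. Then
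$$\mathcal Ds=(\Delta-W)(Ys),\qquad W=|dq|^2K+(\Delta q)U\ge0 .$$
On the slab $|x_1|\le1$ we have $q\le C-c|x|^2$. By (3), the function $h=\mathcal D(\chi e)$ has Gaussian decay.

Apply the Riesz representation theorem in the completion of $C_c^\infty(\mathbb R^4,V)$ for the quadratic form $\int|d\psi|^2+\langle W\psi,\psi\rangle$. It gives a solution of
$$(-\Delta+W)\psi=h$$
with $d\psi\in L^2$. This solution is smooth. The Sobolev and Hardy inequalities give $\psi\in L^4$ and $\psi/|x|\in L^2$. The function $s_*=\chi e+Y^{-1}\psi$ satisfies $\mathcal Ds_*=0$.

We claim that $UYds_*\not\equiv0$. Suppose otherwise. Since $Y'=UY$, the equation $\mathcal Ds_*=0$ becomes $\Delta s_*=0$. Let $a\neq0$, and let $v$ lie in the range of $Y'(a)^T$. The harmonic function $\langle v,s_*\rangle$ has zero differential on $\{q=a\}$. This set is a nonempty hypersurface because $q$ is indefinite. By uniqueness for the Cauchy problem, $\langle v,s_*\rangle$ is constant.

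These vectors $v$ span $V$. Indeed, a vector $e'$ orthogonal to all of them has $Y(r)e'$ constant in $r$, so $e'=0$ by (3). Thus $s_*$ is constant.

On $\{q>0\}$, monotonicity of $|Y(r)\,\cdot\,|$ gives $|\psi|\ge|s_*-\chi e|$. This set meets both $\{x_1>1\}$ and $\{x_1<-1\}$ in sets of infinite measure. As $\psi\in L^4$, we get both $s_*=e$ and $s_*=0$. This contradiction proves the claim.

Let $\eta_R(x)=\eta(x/R)$, where $\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Set $s_R=\chi e+Y^{-1}\eta_R\psi$. Then
$$\mathcal Ds_R=(1-\eta_R)h+2\langle d\eta_R,d\psi\rangle+\psi\Delta\eta_R\longrightarrow0\quad\text{in }L^2 .$$
Since $U\ge0$,
$$I_q(s_R)\le\|\mathcal Ds_R\|_2^2-2\Delta q\int_{B_R}\sum_i\langle UY\partial_is_*,Y\partial_is_*\rangle .$$
The last integral is nondecreasing in $R$, and it is eventually positive by the claim. Hence $I_q(s_R)<0$ for large $R$. ∎

*Proof of Proposition 1.* By conformal invariance, we may take $g$ Euclidean near $\overline D$. Let $\rho$ be the signed distance to $\partial D$, positive in $D$. Choose Euclidean coordinates with $p=0$ and $d\rho(0)=dx_1$. Apply Lemma 4 to the quadratic Taylor polynomial $q$ of $f$ at $0$. With $\Lambda=m\ell$, put
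$$s_\Lambda(x)=\chi(\sqrt\Lambda\,\rho(x))\,e+\sigma(\sqrt\Lambda\,x).$$
For large $\Lambda$, this function is smooth and compactly supported in the Euclidean region.

In dimension four, the integral $I$ is invariant under the substitution $y=\sqrt\Lambda\,x$. In the new variable,
$$r_\Lambda=\Lambda f(y/\sqrt\Lambda)\to q,\qquad \rho_\Lambda=\sqrt\Lambda\,\rho(y/\sqrt\Lambda)\to y_1\qquad\text{in }C^2_{\rm loc}.$$
The integrand vanishes outside $\operatorname{supp}\sigma\cup\{|\rho_\Lambda|\le1\}$. On this set, the first two $y$-derivatives of $s_\Lambda$ are uniformly bounded, and
$$|dr_\Lambda|\le C|y|,\qquad|\Delta r_\Lambda|\le C,\qquad r_\Lambda\le C-c|y|^2 .$$
The last inequality follows from the first and from the pocket inequality at the nearest point of $\partial D$.

By (3) and dominated convergence,
$$I_{\Lambda f}(s_\Lambda)\to I_q(\chi e+\sigma)<0 .$$
Lemma 3 completes the proof. ∎

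## 3. Proof of Theorem A

### Step 1. A logarithmic potential with a pocket

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^3$, and consider
$$q_0=x_1^3+x_1^2-5x_1-|x'|^2=-3+(x_1-1)^2(x_1+3)-|x'|^2 .$$
At $p=(1,0)$ we have $dq_0=0$ and $\Delta q_0=2$. Let $D$ be the ball of radius $4$ about $(-3,0)$. On $\partial D$, with $t=1-x_1$, we have $|x'|^2=8t-t^2$ and $|x-p|^2=8t$. Hence
$$q_0+3=t(5t-t^2-8)\le-\tfrac74t ,$$
so $(D,p)$ is a pocket of $q_0$.

We approximate $q_0$ using five pairs of logarithmic poles. For $y\ne0$, let
$$F_y(x)=\log(1-2x\cdot y+|x|^2|y|^2)=2\log\big|x-y/|y|^2\big|+\text{const}.$$
Its Taylor expansion at $0$ is
$$F_y=-2x\cdot y+|x|^2|y|^2-2(x\cdot y)^2+2(x\cdot y)|x|^2|y|^2-\tfrac83(x\cdot y)^3+O(|x|^4).$$
Let $v_1,\dots,v_4$ be $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Then $\sum v_j=0$ and $\sum(x'\cdot v_j)^2=4|x'|^2$. Modulo $O(|x|^4)$, we obtain
$$G:=\frac1{16\sqrt2}\sum_{j=1}^4\big(F_{(\sqrt2,v_j)}-F_{(-\sqrt2,v_j)}\big)=-x_1+\tfrac73x_1^3+x_1|x'|^2,$$
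$$G_\eta:=\tfrac14\big(F_{(1+\eta,0)}-F_{(-1+\eta,0)}\big)=-x_1+\eta(|x'|^2-x_1^2)+(1+3\eta^2)\big(x_1|x'|^2-\tfrac13x_1^3\big).$$
Put $f_\delta=G-(1-\frac{40}3\delta^2)\,G_{8\delta/3}$. As $\delta\downarrow0$,
$$\delta^{-3}f_\delta(\delta x)\to\tfrac83q_0(x)\qquad\text{in }C^2_{\rm loc}.$$
By openness, $f_\delta$ has a pocket near $0$ for small $\delta$. We have therefore found ten distinct points $p_j^\pm$ and real numbers $a_j$ such that
$$f_*=\sum_{j=1}^5a_j\log\frac{|x-p_j^+|}{|x-p_j^-|}\tag{4}$$
has a pocket inside a ball $B$ whose closure contains none of the $p_j^\pm$.

### Step 2. The conformal class

Let $B_j^\pm$ be the ball of radius $\varepsilon$ about $p_j^\pm$, and let $R$ be a linear reflection. The Möbius maps
$$T_j(x)=p_j^++\varepsilon^2\frac{R(x-p_j^-)}{|x-p_j^-|^2}$$
send the exterior of $B_j^-$ onto $B_j^+$. For small $\varepsilon$ they generate a Schottky group $\Gamma$, with domain of discontinuity $\Omega\subset S^4$. The quotient $M_\varepsilon=\Omega/\Gamma$ is a locally conformally flat $\#_5(S^1\times S^3)$. Its Euler characteristic is $-8$, so the Gauss–Bonnet formula gives $\kappa=-32\pi^2$.

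We check that $\liminf_{\varepsilon\to0}\mu(M_\varepsilon)\ge\mu(S^4)$, by a version of Kobayashi's neck argument [Ko]. Fix a small $r_0>0$. For each $j$, the two annuli $\varepsilon\le|x-p_j^\pm|\le r_0$ join to form a conformal cylinder $[-L,L]\times S^3$, where $L=\log(r_0/\varepsilon)$. Let $Z$ be the union of these cylinders, and choose $g$ to be the product metric on $Z$.

Take smooth functions $\chi_0,\chi_1$ such that $\chi_0^2+\chi_1^2=1$, $\chi_1$ is supported in the interior of $Z$, $\chi_0$ vanishes near the middle spheres, and $|d\chi_i|\le C/L$. Put $\mathcal Y(w)=\int6|dw|^2+Sw^2$. Then, with $C$ independent of $\varepsilon$,
$$\mathcal Y(\chi_iw)\ge\mu(S^4)\|\chi_iw\|_4^2,\qquad\int_Z(\chi_iw)^2\le C\,\mathcal Y(\chi_iw).$$
The first inequality holds because each cylinder, and the complement of the middle spheres, embeds conformally in $S^4$. For $i=1$, the second holds because $S=6$ on $Z$. For $i=0$, it is Hardy's inequality in $\mathbb R^4$, centred at each $p_j^\pm$.

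Since $\sum_i\mathcal Y(\chi_iw)=\mathcal Y(w)+6\int\sum_i|d\chi_i|^2w^2$, we get, for large $L$,
$$\mathcal Y(w)\ge(1-CL^{-2})\sum_i\mathcal Y(\chi_iw)\ge(1-CL^{-2})\,\mu(S^4)\,\|w\|_4^2 .$$
As $\mu(S^4)^2/6=64\pi^2$, the manifold $M_\varepsilon$ satisfies (H) for small $\varepsilon$.

### Step 3. A Paneitz form with integral periods

Let $\xi_j^\pm\in B_j^\pm$ be the fixed points of $T_j$. As for the classical abelian differentials on Schottky surfaces, set
$$\omega=\sum_{j=1}^5a_j\sum_{T\in\Gamma/\langle T_j\rangle}d\log\frac{|x-T\xi_j^+|}{|x-T\xi_j^-|}.$$
The cosets are represented by the reduced words not ending in $T_j^{\pm1}$. Each $T_i^{\pm1}$ is $C\varepsilon^2$-Lipschitz on the union of the nine balls other than $B_i^\mp$. A representative of length $n$ therefore satisfies
$$|T\xi_j^+-T\xi_j^-|\le C(C\varepsilon^2)^n .$$
There are at most $10^n$ such words. So for small $\varepsilon$, the series converges in $C^\infty_{\rm loc}(\Omega\setminus\{\infty\})$. Moreover, $\omega\to df_*$ smoothly on $\overline B$ as $\varepsilon\to0$.

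The identity $|Tx-Ty|^2=|T'(x)|\,|T'(y)|\,|x-y|^2$ shows that pullback by $\Gamma$ permutes the terms of the series. Also, $\log|x|$ is biharmonic on $\mathbb R^4\setminus\{0\}$. Thus $\omega$ descends to a Paneitz form on $M_\varepsilon$. Fix $\varepsilon$ so small that (H) holds and a primitive of $\omega$ has a pocket in $B$. Put $M=M_\varepsilon$.

By (H), $\ker P=\mathbb R$. Hence each class in $H^1(M;\mathbb R)$ contains exactly one Paneitz form. Indeed, given a closed form $\alpha$, the form $\alpha+d\phi$ is Paneitz exactly when
$$P\phi=-\Delta\operatorname{div}\alpha+\operatorname{div}(A\alpha),$$
and the right side has mean zero.

The Paneitz representative depends linearly on the class. By openness, we may replace $[\omega]$ by a nearby rational class and keep a pocket. After multiplying by a positive integer, we obtain $f:M\to\mathbb R/\mathbb Z$ such that $df$ is a Paneitz form and $f$ has a pocket $(D,p)$. Normalize $f(p)=0$. The form $df$ is not exact, since $f$ is nonconstant and $\ker P=\mathbb R$. Neither $M$ nor $f$ depends on $N$.

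### Step 4. Conclusion

Let $N$ be nonpositively curved and not flat. The unit vectors $v$ with $R^N(\cdot,v)v\neq0$ form a nonempty open set. On a closed nonpositively curved manifold, the vectors tangent to closed geodesics are dense in the unit tangent bundle [Ba, BBS]. So $N$ has a curved closed geodesic $\gamma$. (If $N$ is negatively curved, any closed geodesic will do.)

By Proposition 1, the C-harmonic map $u_m=\gamma(m\ell f)$ is unstable for large $m$. It therefore has a smooth deformation of strictly smaller energy. The Biquard–Madani theorem, applied to this deformation, gives a C-harmonic map $v_m$ homotopic to $u_m$ with
$$\mathcal E(v_m)<\mathcal E(u_m).$$

A loop on which $df$ has period $n\neq0$ is sent by $u_m$ to a free homotopy class of minimal length $m|n|\ell$. So the homotopy classes of the $u_m$ are distinct. This proves (1).

For (2), let $u_t=\exp_{u_0}(tX)$ be a geodesic homotopy between C-harmonic maps $u_0$ and $u_1$, extended to all $t\in\mathbb R$. Since $N$ is flat, parallel transport identifies the pullback bundles with their connections, and $du_t=du_0+t\nabla X$. Thus $\mathcal E(u_t)$ is a polynomial of degree at most two. It is critical at $t=0$ and $t=1$, so it is constant. The inequality $\mathcal E(u_t)\ge c\|du_0+t\nabla X\|_2^2$ then forces $\nabla X=0$. ∎

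## 4. Proof of Theorem B

Let $\theta_1,\theta_2,\theta_3$ be a left-invariant orthonormal coframe on the unit sphere $S^3=SU(2)$. The Berger metrics
$$h_x=e^{4x}\theta_1^2+e^{-2x}(\theta_2^2+\theta_3^2)$$
all have the same volume form. Their scalar curvature is
$$\varsigma(x)=8e^{2x}-2e^{8x}.$$
On $[0,\infty)$, this function decreases from $6$ to $-\infty$ and has a simple zero.

Consider $g=dt^2+h_{x(t)}$. The slices have principal curvatures $2\dot x,-\dot x,-\dot x$, so they are minimal. The Gauss and Riccati equations give
$$S=\varsigma-6\dot x^2,\qquad\operatorname{Ric}(\partial_t,\partial_t)=-6\dot x^2,\qquad A(\partial_t,\partial_t)=\tfrac23\varsigma+8\dot x^2 .$$
Both $P$ and the conformal Laplacian $L=-6\Delta+S$ commute with the action of $SU(2)$. They therefore preserve functions of $t$, on which they are
$$L=-6\partial_t^2+\varsigma-6\dot x^2,\qquad P=-\partial_tH\partial_t,\qquad H=-\partial_t^2+\tfrac23\varsigma+8\dot x^2 .$$

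Let $V(s)$ now denote a smooth real function on a compact interval or a circle. For small $\varepsilon$, define $x(t)>0$ by
$$\varsigma(x(t))=6\varepsilon^2V(\varepsilon t).$$
Then $\dot x=O(\varepsilon^3)$. In the variable $s=\varepsilon t$,
$$L=6\varepsilon^2\big(-\partial_s^2+V+O(\varepsilon^4)\big),\qquad H=\varepsilon^2\big(-\partial_s^2+4V+O(\varepsilon^4)\big).\tag{5}$$
The errors are multiplication operators. Both parts of the theorem come from the factor $4$ in (5).

*Proof of (1).* Choose $2k$ disjoint intervals $J_i=[s_i-1,s_i+1]$, in increasing order. Choose a smooth $w>0$ on $\mathbb R$ that equals $\cos(s-s_i)$ on $J_i$ and equals $1$ outside a compact set. Put $V=w''/w+\frac14$. Then
$$-w''+Vw=\tfrac14w>0,\qquad 4V=-3\ \text{ on each }J_i .$$
Define $x(t)$ as above on an interval near whose ends $w=1$ and $V=\frac14$. For small $\varepsilon$, (5) gives $Lw>0$.

Near the ends, $x$ is constant and $\varsigma(x)>0$. Extend $x$ in both directions, decreasing to $0$ so slowly that $\varsigma-6\dot x^2>0$. We obtain a metric on a cylinder $I\times S^3$ with $x\ge0$ and $Lw>0$ throughout. Near its ends, the metric is the round product and $w=1$.

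By the Gromov–Lawson construction [GL] and scaling, $M$ has a metric $g_0$ of positive scalar curvature containing a unit round cylinder inside a topological ball. Cut along a slice of this cylinder and insert $I\times S^3$. Extend $w$ by $1$. The resulting metric $g$ satisfies $L_gw>0$, so $w^2g$ has positive scalar curvature.

Since $\pi^2/4<3$, there is $z\in C_c^\infty(-1,1)$ with $\int z'^2-3z^2<0$. Define compactly supported functions $\phi_1,\dots,\phi_k$ by
$$\phi_i'(s)=z(s-s_{2i-1})-z(s-s_{2i}).$$
Their supports are disjoint. On the intervals $J_i$ the function $x$ is constant, so the errors in (5) vanish there. Hence $\mathcal E(\phi_i)<0$, and $P$ has at least $k$ negative eigenvalues. This number is conformally invariant.

Every homotopy class of maps to $N$ has a representative that is constant on the ball containing the cylinder. On the cylinder, replace this representative by $\gamma(\Lambda\phi_1)$, where $\gamma$ is a unit-speed geodesic starting at the constant value. The homotopy class is unchanged, and the energy changes by $\Lambda^2\mathcal E(\phi_1)\to-\infty$.

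Finally, replace $x$ by $\vartheta x$, with $\vartheta$ going from $1$ to $0$. This does not decrease $\varsigma-6\dot x^2$, so it preserves $Lw>0$. Then shorten the round cylinder to its original length. This joins $g$ to $g_0$ through metrics with $\mu>0$. If $\ker P=\mathbb R$ along the whole path, the number of negative eigenvalues is constant. That is impossible when $k$ exceeds the number of negative eigenvalues of $P_{g_0}$. ∎

*Proof of (2).* On a circle of length $\ell$, first consider the singular potential $V_\beta=1-\frac\beta4\delta_0$, with $\beta>0$. The Green functions of $-\partial_s^2+1$ and $-\partial_s^2+4$ have diagonal values
$$G_1=\tfrac12\coth(\ell/2),\qquad G_4=\tfrac14\coth\ell .$$
The operator $-\partial_s^2+V_\beta$ is positive definite if $\beta<4/G_1$. The operator $H_\beta=-\partial_s^2+4V_\beta$ is invertible if $\beta\ne1/G_4$. In that case, the solution of $H_\beta v=1$ has $v(0)=\frac14(1-\beta G_4)^{-1}$, and
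$$\int v=\frac\ell4+\frac1{16(\beta^{-1}-G_4)} .$$
This expression has a simple zero at $\beta_*=(G_4-\frac1{4\ell})^{-1}$.

As $\ell\to\infty$, we have $\beta_*\to4$ and $4/G_1\to8$. Fix a large $\ell$. On a small closed interval of $\beta$ around $\beta_*$, the following hold:

- $-\partial_s^2+V_\beta$ is positive definite;
- $H_\beta$ is invertible;
- $\int H_\beta^{-1}1$ has opposite signs at the two endpoints.

These properties persist under small perturbations of the bilinear forms on $H^1(S^1)$. So they persist when we first replace $\delta_0$ by a smooth approximation and then add the errors in (5), for small $\varepsilon$. By the intermediate value theorem, there are a metric $g=dt^2+h_{x(t)}$ on $S^1\times S^3$ and a periodic function $v(t)$ with
$$Hv=1,\qquad\int v\,dt=0,$$
such that $L$ is positive definite on functions of $t$. The first eigenfunction $w(t)>0$ gives a metric $w^2g$ of positive scalar curvature.

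Every Paneitz form of this conformal class is exact. Indeed, averaging it over $SU(2)$ gives a cohomologous Paneitz form $z(t)\,dt$. Then $Hz$ is a constant $c$, and
$$\int z\,dt=\int z\,Hv\,dt=c\int v\,dt=0 .$$

Suppose that $u$ is a C-harmonic map to a flat manifold and is not null-homotopic. Its lift $\tilde u:\mathbb R\times S^3\to\mathbb R^n$ satisfies $P\tilde u=0$ and is equivariant under a Euclidean isometry without fixed points. With a suitable origin, this isometry is $y\mapsto Oy+b$, where $Ob=b\ne0$. Then $d\langle\tilde u,b\rangle$ descends to a Paneitz form of period $|b|^2$, a contradiction. ∎

## 5. Proof of Theorem C

### Existence when $\mu\ge0$

If $\mu>0$ and $\kappa\ge0$, the result is known [CY, Gu]. If $\mu=0$, the class contains a scalar-flat metric, for which $Q=-\frac14|\operatorname{Ric}|^2$; in this case $\kappa\ge0$ forces $Q=0$. So assume $\kappa<0$.

The key point is that $\mu\ge0$ forces a condition of Landesman–Lazer type on $\ker P$.

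**Lemma 5.** *Let $\mu\ge0$. Every nonconstant $\phi\in\ker P$ satisfies $\int Q\phi>\kappa\max\phi$.*

*Proof.* Put $\psi=\max\phi-\phi\ge0$, and choose $p$ with $\psi(p)=0$. We must show that $\int Q\psi<0$. By (1), this integral is conformally invariant.

Suppose $\mu>0$. Let $G$ be the Green function of the conformal Laplacian with pole $p$. The metric $\hat g=G^2g$ is scalar-flat on $M\setminus\{p\}$. Hang and Yang [HY, Theorem 2.2] proved that $|\operatorname{Ric}_{\hat g}|_g^2$ is integrable and that, in our normalization,
$$P\log G=16\pi^2\delta_p-\tfrac12|\operatorname{Ric}_{\hat g}|_g^2-2Q$$
as distributions. Testing against $\psi$ gives
$$\int Q\psi=-\tfrac14\int|\operatorname{Ric}_{\hat g}|_g^2\,\psi\le0 .\tag{6}$$
If $\mu=0$, then (6) holds with $g=\hat g$ a scalar-flat metric on $M$.

Suppose that equality holds in (6). Then $\operatorname{Ric}_{\hat g}=0$ where $\psi>0$, and $d\psi=0$ where $\psi=0$. Hence $A_{\hat g}\nabla\psi\equiv0$, and $P\psi=0$ becomes $\Delta_{\hat g}^2\psi=0$.

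If $\mu=0$, it follows that $\psi$ is constant, so $\psi=0$. If $\mu>0$, note that
$$\Delta_{\hat g}\psi=G^{-2}\big(\Delta\psi+2\langle d\log G,d\psi\rangle\big)$$
tends to $0$ at $p$, as does $\psi$. The maximum principle on $M\setminus\{p\}$, applied twice, gives $\psi=0$. In both cases $\phi$ is constant, a contradiction. ∎

Normalize the volume to be $1$. On $X=\{w\in H^2(M):\int w=0\}$, consider
$$\Phi(w)=\tfrac12\langle Pw,w\rangle+\Psi(w),\qquad\Psi(w)=2\int Qw+\frac{|\kappa|}2\log\int e^{4w}.$$
By the Adams–Fontana inequality [Fo], the map $w\mapsto e^{4w}$ sends weakly convergent sequences in $H^2$ to strongly convergent sequences in every $L^p$, $p<\infty$. So $\Psi$ is $C^1$ and $\Psi'$ is compact. The functional $\Psi$ is convex and $\Psi(0)=0$. Therefore
$$\Psi'(w)w\ge\Psi(w),\qquad\text{and also}\qquad|\Psi'(w)v|\le C\|v\|_\infty .\tag{7}$$

The formula for $\Phi$ is unchanged when a constant is added to $w$. A critical point on $X$ thus solves
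$$Pw+2Q=2\kappa\,\frac{e^{4w}}{\int e^{4w}} .$$
It is smooth by elliptic regularity, and $e^{2w}g$ has constant $Q$-curvature by (1).

Split $X=X_-\oplus X_0\oplus X_+$ according to the sign of the eigenvalues of $P$. The first two spaces are finite-dimensional. We claim that, for some $c,C>0$,
$$\Psi(w)\ge c\|w_0\|-C\big(1+\|w_-\|+\|w_+\|\big).\tag{8}$$
For a smooth positive probability density $\rho$, Jensen's inequality gives
$$\Psi(w)\ge l_\rho(w)-\frac{|\kappa|}2\int\rho\log\rho,\qquad l_\rho(w)=2\int(Q+|\kappa|\rho)\,w .$$
Let $\phi\in X_0$ be a unit vector. By Lemma 5, $l_\rho(\phi)>0$ when $\rho$ is concentrated near a maximum of $\phi$. By compactness, there are finitely many densities $\rho_i$ such that $\max_il_{\rho_i}\ge c>0$ on the unit sphere of $X_0$. This proves (8). If $X_0=0$, simply take $\rho=1$.

By (8), $\Phi$ is coercive, and in particular bounded below, on $X_0\oplus X_+$. On $X_-$ we have $\Psi(w)\le C\|w\|$, so $\Phi\to-\infty$ at infinity there.

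It remains to check the Palais–Smale condition. Consider a sequence along which $\Phi'(w)\to0$. Testing with $w_-$ and using the second estimate in (7) shows that $w_-$ is bounded. Testing with $w$ and using (7) and (8) gives
$$o(1)\|w\|\ge c\|w_+\|^2+c\|w_0\|-C(1+\|w_+\|).$$
So the sequence is bounded. Compactness of $\Psi'$ and invertibility of $P$ on $X_+$ then give a convergent subsequence.

Rabinowitz's saddle point theorem [Ra, Theorem 4.6] now yields a critical point. If $X_-=0$, minimize $\Phi$ instead. This proves Theorem C(1). ∎

### A conformal class with no solution

If $[g]$ contains a metric of constant $Q$-curvature, then multiplying (1) by $\phi\in\ker P$ and integrating gives
$$\Big|\int Q\phi\Big|\le|\kappa|\,\|\phi\|_\infty .\tag{9}$$
Obstructions of this kind were studied by Gover [Go]. We construct metrics that violate (9).

Consider the product of a surface $\Sigma$ of Gauss curvature $K$ with a surface $\Sigma'$ of constant curvature $b$. For functions $\phi$ on $\Sigma$,
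$$P\phi=\Delta^2\phi-\tfrac13\operatorname{div}\big((4b-2K)\nabla\phi\big),\qquad6Q=-\Delta K-K^2+4bK-b^2 .\tag{10}$$

Take a closed hyperbolic surface $(\Sigma,h)$ for which $-\Delta$ has an eigenvalue $\lambda\in(0,4)$. A cyclic cover of large degree of any closed hyperbolic surface will do. Let $E_\lambda$ be the eigenspace, and put
$$b=-\tfrac14(3\lambda+2),\qquad c_0=-1-4b-b^2=3-(b+2)^2>0 .$$

Choose a coordinate disc on which some element of $E_\lambda$ is positive. Choose a smooth function $\eta$ supported in this disc such that $\rho=\frac12\eta^2|dx_1|_h^4$ satisfies
$$\int_\Sigma\rho=c_0\operatorname{Area}(\Sigma).$$
The functional $\phi\mapsto\int\rho\phi$ is then nonzero on $E_\lambda$.

Let $h_n=e^{2w_n}h$, where $w_n=n^{-2}\eta\sin(nx_1)$. Its curvature is
$$K_n=-1+\eta|dx_1|_h^2\sin(nx_1)+O(1/n).$$
Hence $K_n\rightharpoonup-1$ and $K_n^2\rightharpoonup1+\rho$, weak-$*$ in $L^\infty$.

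On the functions in $H^2(\Sigma)$ with $h$-mean zero, consider the eigenvalue problem for the quadratic form
$$B_n(\phi)=\int_\Sigma\Big(e^{-2w_n}(\Delta_h\phi)^2-\tfrac23K_n|d\phi|_h^2\Big)dv_h$$
relative to $\int|d\phi|_h^2\,dv_h$. The products $\langle d\phi,d\psi\rangle$ of unit vectors in $H^2$ form a precompact subset of $L^1$. So $B_n$ converges, in the norm of bilinear forms, to
$$B(\phi)=\int(\Delta_h\phi)^2+\tfrac23|d\phi|^2 .$$

The form $B$ is coercive and has the eigenvalue $\lambda+\frac23$, with eigenspace $E_\lambda$. By perturbation theory for compact operators, along a subsequence there are $\dim E_\lambda$ eigenfunctions of $B_n$ converging in $H^2$ to a basis of $E_\lambda$. Their eigenvalues tend to $\lambda+\frac23$. We may therefore choose eigenpairs $(\nu_n,\phi_n)$ with
$$\nu_n\to\lambda+\tfrac23,\qquad\phi_n\to\phi\in E_\lambda\ \text{ in }H^2,\qquad\int\rho\phi\neq0 .$$

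Put $b_n=-\frac34\nu_n$, so that $b_n\to b<0$. Let $g_n$ be the product of $h_n$ with a metric of constant curvature $b_n$ on a surface $\Sigma'$ of genus two. By (10), $P_{g_n}\phi_n=0$. Let $a_n=4\pi/|b_n|$ be the area of $\Sigma'$. Using (10) again,
$$\frac6{a_n}\kappa(g_n)\to\int_\Sigma(c_0-\rho)=0,$$
whereas
$$\frac6{a_n}\int Q_{g_n}\phi_n=-\int_\Sigma K_n\Delta_h\phi_n\,dv_h+\int_\Sigma(-K_n^2+4b_nK_n-b_n^2)\,\phi_n\,dv_{h_n}\longrightarrow-\int_\Sigma\rho\phi\neq0 .$$
Since $H^2(\Sigma)\subset L^\infty$, the norms $\|\phi_n\|_\infty$ are bounded. So (9) fails for large $n$, and $[g_n]$ contains no metric of constant $Q$-curvature. By part (1), these classes have $\mu<0$. ∎
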